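# Bass numbers and Gorenstein criteria for commutative DG-rings: sharp forms of Minamoto's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the three main theorems of Minamoto's paper *On commutative differential graded algebras*. We extend the structure theorem for minimal injective resolutions to unbounded DG-modules, and determine at which primes the classical multiplicity formula survives. We show that, over a local DG-ring of amplitude $a$, a semidualizing DG-module is dualizing exactly when $a+1$ specified Bass numbers have sum one. This is new even for rings. Finally, we classify all bounds on local depths that force the homology of a Gorenstein DG-ring to be Gorenstein. For instance, half of the Cohen–Macaulay depth suffices.

## 1. Introduction

### Conventions

A *DG-ring* is a graded-commutative DG-ring $R$ with $R^{>0}=0$, such that $A=H^0(R)$ is noetherian and each $H_i=H^{-i}(R)$ is a finitely generated $A$-module. This is the setting of [Mi].

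For $X$ in the derived category $\mathsf D(R)$, put $H_i(X)=H^{-i}(X)$ and
$$\operatorname{lo}X=\inf\{i: H_i(X)\ne0\},\qquad \operatorname{hi}X=\sup\{i:H_i(X)\neq0\}.$$
The *amplitude* of $R$ is $a=\operatorname{hi}R$. We write $\mathsf D^{\ge n}$ for the objects with $H^m=0$ for $m<n$, and $\mathsf D^+=\bigcup_n\mathsf D^{\ge n}$. The objects with finitely generated total homology form $\mathsf D^b_f$. Tensor products of DG-modules are derived. The zero module has depth $\infty$.

For each injective $A$-module $J$ there is an object $G(J)\in\mathsf D^{\ge0}$ with a natural isomorphism
$$\operatorname{Hom}_{\mathsf D(R)}(X,G(J))\cong\operatorname{Hom}_A(H^0X,J),$$
and $G$ preserves direct sums [Mi, Sh1]. Put $E_R(\mathfrak p)=G(E_A(A/\mathfrak p))$. The Bass numbers are
$$\mu^n(\mathfrak p,M)=\dim_{\kappa(\mathfrak p)}\operatorname{Ext}^n_{R_\mathfrak p}(\kappa(\mathfrak p),M_\mathfrak p).$$

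We call $R$ *local* if $(A,\mathfrak m,k)$ is local. In that case put $d=\dim A$ and $\mu^n(X)=\mu^n(\mathfrak m,X)$. For $0\ne X\in \mathsf D^b_f$ put
$$\operatorname{depth}X=\min\{n:\mu^n(X)\ne0\},\qquad \dim X=\max_i\,(\dim H_i(X)-i).$$
An object $C\in\mathsf D^b_f$ is *semidualizing* if $R\to\operatorname{RHom}(C,C)$ is an isomorphism. It is *dualizing* if it also has finite injective dimension. A local DG-ring $R$ is *Gorenstein* if $a<\infty$ and $R$ is dualizing.

### Previously known results

**Injective resolutions.** Minamoto [Mi, Theorem 1.1] proved that for $M\in\mathsf D^+$ the minimal inf-injective resolution contains $E_R(\mathfrak p)$ exactly $\mu^n(\mathfrak p,M)$ times in total degree $n$. Chen and Iyengar [CI] showed that this formula fails for unbounded complexes, already over rings.

**Dualizing modules.** Minamoto [Mi, Theorem 1.2] described the minimal resolution of a dualizing DG-module. Over a local DG-ring with $a<\infty$, such modules are recognized by the whole Bass sequence ([FIJ], [Mi, Theorem 4.3]):
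$$X\in\mathsf D^b_f\text{ is dualizing}\iff \textstyle\sum_{n\in\mathbb Z}\mu^n(X)=1. \tag{1}$$
The gap theorem of Frankild and Jørgensen [FJ] detects the Gorenstein property from $a+1$ consecutive vanishing Bass numbers beyond the depth.

For rings, Foxby [Fo] and Roberts [Ro1] proved that $\mu^d(R)=1$ implies that $R$ is Gorenstein. Abolfath Beigi, Divaani-Aazar and Tousi [ADT] proved that a semidualizing complex with $\mu^{\dim C}(C)=1$ is dualizing under an extra hypothesis: $C$ is a module, or $\widehat R$ has a single associated prime, or $R$ has a single associated prime and a dualizing complex. For DG-rings, [Ya, Proposition 4.8] states that $\mu^{d-a}(R)=1$ implies that $R$ is Gorenstein. Example 4.4 below shows that this fails for every $a\ge1$.

**Gorenstein homology.** For local $R$ with $a<\infty$, Minamoto [Mi, Theorem 1.3] proved:
$$H(R)\text{ is Gorenstein}\iff R\text{ is Gorenstein and }H(R)\text{ is Cohen–Macaulay}. \tag{2}$$
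The last condition means $\operatorname{depth}_A H_i\ge d$ for all $i$. For Koszul complexes over Gorenstein rings, weaker sufficient conditions are due to Herzog, Vasconcelos and Villarreal [HVV] and to Miller, Rahmati and Striuli [MRS]. For example, it suffices that all $H_i$ satisfy Serre's condition $(S_h)$ with $h\ge\max\{2,d/2\}$ [MRS, Theorem B].

### New results

Let $\mathsf W_n$ be the class of objects $Y$ with $\operatorname{Hom}(X,Y)=0$ for all $X\in\mathsf D^{\ge n}$.

**Definition.** A *minimal injective resolution* of $M\in\mathsf D(R)$ consists of objects $N_n\in\mathsf D^{\ge n}$ for $n\in\mathbb Z$, triangles
$$N_{n+1}\to N_n\to G(J^n)[-n]\to,$$
and compatible maps $f_n:N_n\to M$, such that each $H^n(N_n)\to J^n$ is an injective envelope and $\operatorname{cone}f_n\in\mathsf W_n$.

Over a ring, the $N_n$ are the brutal truncations of a minimal K-injective complex of injectives. Define
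$$\nu^n(\mathfrak p,M)=\dim_{\kappa(\mathfrak p)}\operatorname{Ext}^n_R(A/\mathfrak p,M)_\mathfrak p .$$

**Theorem A.** *Let $R$ be a DG-ring.*

1. *Every $M\in\mathsf D(R)$ has a minimal injective resolution. Each $f_n$ is unique up to isomorphism, and*
$$G(J^n)\cong\bigoplus_{\mathfrak p}E_R(\mathfrak p)^{(\nu^n(\mathfrak p,M))}.$$
2. *If $M\in\mathsf D^+$, this is Minamoto's resolution and $\nu^n=\mu^n$. If $a<\infty$, the resolution converges for every $M$: the map $H^m(f_n)$ is bijective for $m>n+a$.*
3. *Let $a<\infty$ and fix $\mathfrak p$. Then $\nu^n(\mathfrak p,M)=\mu^n(\mathfrak p,M)$ for all $M$ and $n$ if and only if $\mathfrak p$ is maximal or $\kappa(\mathfrak p)$ is perfect over $R_\mathfrak p$.*

**Theorem B.** *Let $R$ be local with $a<\infty$. Let $C$ be semidualizing, and put $\delta=\dim C$ and $t=\operatorname{depth}C$. The following are equivalent.*

1. *$C$ is dualizing.*
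2. *$\mu^{\delta-a}(C)+\dots+\mu^{\delta}(C)=1$.*
3. *$\mu^t(C)=1$, and $\mu^{t+n}(C)=0$ for $1\le n\le\max\{1,\lceil a/2\rceil\}$.*

*In particular, $R$ is Gorenstein if and only if $\sum_{n=d-a}^{d}\mu^n(R)=1$. If $\dim H_a=d$, this is also equivalent to $\sum_{n=d-a}^{d-\lfloor a/2\rfloor}\mu^n(R)=1$.*

*For every $a\geq1$, the last Bass number cannot be omitted from any of these conditions.*

Thus the hypothesis of finite injective dimension in [Mi, Theorem 1.2] can be replaced by condition 2 or 3 when $R$ is local and $a<\infty$. For $a=0$, Theorem B removes the extra hypotheses from the theorem of [ADT].

For local $R$ put $c(\mathfrak p)=d-\dim A/\mathfrak p$.

**Theorem C.** *Fix $a\ge0$ and integers $0\le\tau_i(c)\le c$, for $0\le i\le a$ and $c\ge0$. The following are equivalent.*

1. *$H(R)$ is Gorenstein for every Gorenstein local DG-ring $R$ of amplitude $a$ such that $\operatorname{depth}(H_i)_\mathfrak p\ge\tau_i(c(\mathfrak p))$ for all $i$ and $\mathfrak p$.*
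2. *There are no integers $c,i,j,u,v\ge0$ with*
$$i+j<a,\qquad u+v=c-a+i+j,$$
$$\tau_i(c)\le u\le c+1-\tau_{a-i}(c),\qquad \tau_j(c)\le v\le c+1-\tau_{a-j}(c).$$

Minamoto's hypothesis is $\tau_i(c)=c$. Since the first two conditions force $u+v<c$, the choice $\tau_i(c)=\lceil c/2\rceil$ already suffices. Section 5 gives further consequences, including improvements of [MRS, Theorems B and C].

**Sources of the methods.** The definition above follows the idea of weight decompositions [Bo]. Applying the new intersection theorem to a truncated resolution goes back to Foxby and Roberts. The spectral sequence in Section 5 extends the one in [MRS], and the duality (7) is in the spirit of Hartshorne and Ogus [HO]. The examples for Theorem C use Gorenstein trivial extensions as in [Jø].

## 2. Proof of Theorem A

Consider the cohomological functors $\Phi^m_\mathfrak p(X)=\operatorname{Hom}(A/\mathfrak p,X[m])_\mathfrak p$. We use four observations.

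**(a)** If $N\in\mathsf D^{\ge n}$, then $\Phi^m_\mathfrak p(N)=0$ for $m<n$, and $\Phi^n_\mathfrak p(N)=\operatorname{Hom}_A(A/\mathfrak p,H^nN)_\mathfrak p$. Hence a morphism in $\mathsf D^+$ inverted by all $\Phi^m_\mathfrak p$ is an isomorphism. Otherwise an associated prime of the lowest cohomology of its cone would give a contradiction.

**(b)** We have $\Phi^m_\mathfrak p(G(J))=0$ for $m\ne0$. The dimension of $\Phi^0_\mathfrak p(G(J))$ is the multiplicity of $E_A(A/\mathfrak p)$ in $J$.

**(c)** The class $\mathsf W_n$ is closed under products and extensions, lies in $\mathsf W_{n+1}$, and contains $G(J)[-m]$ for $m<n$. The functor $\Phi^m_\mathfrak p$ vanishes on $\mathsf W_n$ for $m\ge n$.

**(d)** Let $N\in\mathsf D^{\ge n}$, let $J$ be the injective envelope of $H^nN$, and let $N'$ be the fibre of $N\to G(J)[-n]$. Then $N'\in\mathsf D^{\ge n+1}$. Essential extensions localize and preserve socles, so $\Phi^n_\mathfrak p(N)\to\Phi^n_\mathfrak p(G(J)[-n])$ is bijective. Therefore $\Phi^m_\mathfrak p(N')\to\Phi^m_\mathfrak p(N)$ is bijective for $m>n$.

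### Multiplicities and uniqueness

In any minimal injective resolution, (d) and (c) give
$$\Phi^m_\mathfrak p(N_n)\cong\Phi^m_\mathfrak p(N_{n-1})\cong\Phi^m_\mathfrak p(M)\qquad(m\ge n). \tag{3}$$
Taking $m=n$ and using (b) and (d) gives the formula for $G(J^n)$.

Call $f:N\to M$ an *$n$-truncation* if $N\in\mathsf D^{\ge n}$, $\operatorname{cone}f\in\mathsf W_n$, and all the maps $\Phi^m_\mathfrak p(f)$ are injective. By (3) and (a), each $f_n$ is an $n$-truncation.

Two $n$-truncations factor through each other, because their cones lie in $\mathsf W_n$. By injectivity, both composites induce the identity on every $\Phi^m_\mathfrak p$. By (a), the two truncations are isomorphic over $M$.

### Existence

If $N\to M$ is an $n$-truncation, then $N'\to M$ is an $(n+1)$-truncation, by (c), (d) and the octahedral axiom. So it suffices to construct an $n$-truncation $N_n\to M$ for each $n$. Uniqueness then identifies $N_{n+1}$ with $N_n'$.

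Put $l=n-2$ and $M_0=M$. Given $M_i$, let $M_{i+1}$ be the fibre of the natural map
$$M_i\longrightarrow U_i=\prod_{m<l}G\big(E_A(H^mM_i)\big)[-m].$$
Then $U_i\in\mathsf W_l$, and $M_{i+1}\to M_i$ is zero on $H^m$ for $m<l$. By the Milnor sequence, $N=\operatorname{holim}M_i$ lies in $\mathsf D^{\ge l}$.

Let $X\in\mathsf D^{\ge l+1}$. The tower $\operatorname{Hom}(X,M_i)$ has bijective transition maps, and the tower $\operatorname{Hom}(X[1],M_i)$ has surjective ones. The Milnor sequence gives $\operatorname{Hom}(X,N)\cong\operatorname{Hom}(X,M)$. Thus the cone of $N\to M$ lies in $\mathsf W_{l+1}=\mathsf W_{n-1}$.

Now apply (d) to $N$ twice, in degrees $n-2$ and $n-1$. We obtain $N''\in\mathsf D^{\ge n}$ and a map $N''\to M$ whose cone lies in $\mathsf W_n$. This map is bijective on $\Phi^m_\mathfrak p$ for $m\ge n$, so it is an $n$-truncation. This proves part 1.

### Part 2

If $M\in\mathsf D^{\ge b}$, the identity is an $n$-truncation for $n\le b$. The later terms are obtained by iterating (d). This is Minamoto's construction, indexed by total degree, with zero terms inserted when $H^n(N_n)=0$. Also $\nu^n=\mu^n$, since $\operatorname{RHom}(A/\mathfrak p,-)$ commutes with localization on $\mathsf D^+$ [Mi, §3.1].

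If $a<\infty$, then $R[-m]\in\mathsf D^{\ge m-a}$. Hence $H^m(\operatorname{cone}f_n)=0$ for $m\ge n+a$, which gives the convergence statement.

### Part 3

Put $S=A/\mathfrak p$. Note that $\mu^n(\mathfrak p,M)=\dim\Phi^n_\mathfrak p(M_\mathfrak p)$. For the "if" direction, by considering the cone of $M\to M_\mathfrak p$, it suffices to show that $Y_\mathfrak p=0$ implies $\Phi^*_\mathfrak p(Y)=0$.

Suppose that $\mathfrak p$ is maximal, and let $\mathcal K$ be the Koszul DG-module on lifts of generators of $\mathfrak p$. The homology of $\operatorname{RHom}(\mathcal K,Y)$ is killed by $\mathfrak p$ and vanishes at $\mathfrak p$, so it is zero. Hence $\operatorname{RHom}(S\otimes_R\mathcal K,Y)=0$. Since $S$ is a summand of $S\otimes_R\mathcal K$, we are done.

Suppose that $\kappa(\mathfrak p)$ is perfect over $R_\mathfrak p$. Its minimal semifree resolution is built by attaching finitely many free generators, each along a homology class of the cone obtained so far. After multiplication by an element outside $\mathfrak p$, each class is defined over $R$. This produces a triangle $P\to S\to V\to$ with $P$ perfect over $R$ and $V_\mathfrak p=0$. As $V\in\mathsf D^b_f$, some element of $A\setminus\mathfrak p$ acts as zero on $V$. So $\operatorname{RHom}(V,Y)_\mathfrak p=0$. Also $\operatorname{RHom}(P,Y)_\mathfrak p=\operatorname{RHom}(P,Y_\mathfrak p)=0$, and we are done.

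Conversely, suppose that $\mathfrak p$ is properly contained in a maximal ideal $\mathfrak n$ and that $\kappa(\mathfrak p)$ is not perfect. Then $\operatorname{Tor}^R_n(S,S)$ has positive rank over $S$, and so contains a copy of $S$, for infinitely many $n$. Put
$$E=E_S(A/\mathfrak n),\qquad M=\bigoplus_{n\ge0}E[n]\cong\prod_{n\ge0}E[n].$$
Then $M_\mathfrak p=0$, so $\mu^0(\mathfrak p,M)=0$. On the other hand,
$$\operatorname{Hom}(S,M)=\prod_{n\geq0}\operatorname{Hom}_S(\operatorname{Tor}^R_n(S,S),E)$$
surjects onto $E^{\mathbb N}$. The $S$-module $E$ is faithful and countably generated, so $E^{\mathbb N}$ has an element with zero annihilator. Hence $\nu^0(\mathfrak p,M)\ne0$. ∎

**Example 2.1.** Convergence can fail if both $R$ and $M$ are unbounded. Take $R=k[x]$ with $x$ in cohomological degree $-2$, and $M=k[x,x^{-1}]$. Then $\operatorname{RHom}(k,M)=0$, so all $N_n$ vanish, although $M\ne0$.

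## 3. Local preliminaries

From now on $R$ is local and $a<\infty$. Let $X,Y\in\mathsf D^b_f$ be nonzero, and put $\beta_n(X)=\dim_kH_n(k\otimes_RX)$. We use the following standard facts.

* **(F1)** $\operatorname{lo}X=\min\{n:\beta_n(X)\ne0\}$, and $\operatorname{hi}\operatorname{RHom}(X,Y)\le\operatorname{hi}Y-\operatorname{lo}X$.
* **(F2)** $\operatorname{depth}X\ge-\operatorname{hi}X$, with equality if and only if $\mathfrak m\in\operatorname{Ass}H_{\operatorname{hi}X}(X)$.
* **(F3)** $\operatorname{depth}X_\mathfrak q\le\operatorname{depth}X_\mathfrak p+\dim(A/\mathfrak p)_\mathfrak q$ for $\mathfrak p\subseteq\mathfrak q$.
* **(F4)** $\operatorname{depth}\operatorname{RHom}(X,Y)=\operatorname{lo}X+\operatorname{depth}Y$.

Facts (F1) and (F2) follow from Nakayama's lemma and truncation. Fact (F3) follows from the DG form of Bass's lemma [Mi, §3.3]: if $\mathfrak p\subset\mathfrak q$ are adjacent primes and $\mu^n(\mathfrak p,X)\ne0$, then $\mu^{n+1}(\mathfrak q,X)\ne0$. Fact (F4) follows by adjunction from $k\otimes_RX\cong\bigoplus_n k[n]^{\beta_n(X)}$.

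**Duality.** Suppose that $R$ has a dualizing module $D$, normalized by $\operatorname{RHom}(k,D)\cong k$. Then $X^\dagger=\operatorname{RHom}(X,D)$ is a duality on $\mathsf D^b_f$, and $A^\dagger$ is a normalized dualizing complex of $A$ [Mi, §4.1].

For a finitely generated $A$-module $L$, put $K^u(L)=H_u(L^\dagger)$. By local duality over $A$ [Ha], its Matlis dual is $H^u_\mathfrak m(L)$. It vanishes unless $0\le u\le\dim L$. Its dimension is at most $u$, with equality for $u=\dim L$. Moreover,
$$K^u(L)_\mathfrak p\cong K^{u-\dim A/\mathfrak p}(L_\mathfrak p).$$

Dualizing the finite Postnikov filtration of $X$ gives a spectral sequence of $A$-modules
$$E^2_{u,i}=K^u(H_iX)\Longrightarrow H_{u-i}(X^\dagger),\qquad \partial^r:E^r_{u+r,\,i+r-1}\to E^r_{u,i}\quad(r\ge2). \tag{4}$$
The filtration of the abutment increases with $u$. We have
$$\beta_n(X^\dagger)=\mu^n(X),\qquad \operatorname{hi}X^\dagger=\dim X. \tag{5}$$
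The first equality follows from $\operatorname{RHom}(k,X)\cong\operatorname{RHom}(X^\dagger,k)$. For the second (compare [Sh2]), all terms of (4) of total degree greater than $\dim X$ vanish. Choose $i$ such that $u=\dim H_iX$ satisfies $u-i=\dim X$. The term $K^u(H_iX)$ has dimension $u$, receives no differential, and maps only to modules of smaller dimension. So $E^\infty_{u,i}\ne0$.

**Completion.** We recall a reduction due to Shaul [Sh1], in a form valid under our conventions. Let $x_1,\dots,x_e\in R^0$ lift generators of $\mathfrak m$. Let $\widehat R$ be the Koszul DG-ring on the elements $y_m-x_m$ over the degreewise power series ring $R[[y_1,\dots,y_e]]$. Then $H(\widehat R)=H(R)\otimes_A\widehat A$.

Base change to $\widehat R$ therefore acts on homology as $-\otimes_A\widehat A$. It commutes with $\operatorname{RHom}$ on $\mathsf D^b_f$, since these objects have semifree resolutions with finitely many generators in each degree. Hence it preserves amplitude, dimensions, Bass numbers and the semidualizing property. By (1), it preserves and reflects the dualizing property.

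If $A$ is complete, then $R$ has a dualizing module. Indeed, the Čech DG-module $\check C$ on $x_1,\dots,x_e$ has bounded artinian homology, built from the modules $H^u_\mathfrak m(H_i)$. By Matlis duality, $D=\operatorname{RHom}(\check C,E_R(\mathfrak m))$ lies in $\mathsf D^b_f$. Since $k\otimes_R\check C\cong k$, we get $\operatorname{RHom}(k,D)\cong k$, and (1) applies.

## 4. Proof of Theorem B

Let $B$ be semidualizing and put $s=\operatorname{hi}B$. Every localization of $B$ is semidualizing. So (F4) and (F2) give
$$\operatorname{lo}B_\mathfrak q+\operatorname{depth}B_\mathfrak q=\operatorname{depth}R_\mathfrak q\ge-a\qquad\text{for all primes }\mathfrak q. \tag{6}$$

**Lemma 4.1.** *Let $\mathfrak p\in\operatorname{Ass}H_s(B)$ and put $n_0=\operatorname{lo}B_\mathfrak p$. Then*
$$\operatorname{lo}B\le s-a\le n_0\le s.$$
*If $\sum_{n=s-a}^{n_0}\beta_n(B)\le1$, then $\operatorname{lo}B=s-a=n_0$.*

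*Proof.* By (F1), $a=\operatorname{hi}\operatorname{RHom}(B,B)\le s-\operatorname{lo}B$. By (F2), $\operatorname{depth}B_\mathfrak p=-s$, so (6) gives $n_0\ge s-a$. Clearly $n_0\le s$.

Now assume the bound on the Betti numbers. Put $S=A/\mathfrak p$, and represent $S\otimes_RB$ by a minimal complex $F$ of finite free $S$-modules. Then $\operatorname{rank}F_n=\beta_n(B)$. By (F1), $\operatorname{lo}F_\mathfrak q=\operatorname{lo}B_\mathfrak q$ for every $\mathfrak q\supseteq\mathfrak p$.

In particular $H_{n_0}(F_\mathfrak p)\ne0$. The hypothesis then forces $F_{n_0}\cong S$ and $F_n=0$ for $s-a\le n<n_0$. Since $F_{n_0}$ has rank one and carries homology over the fraction field of $S$, the differential $F_{n_0}\to F_{n_0-1}$ is zero. Thus $F'=F_{<n_0}$ is a direct summand of the complex $F$. It is bounded and lies in degrees $\le s-a-1$.

Suppose that $F'\ne0$. Being minimal, it is not exact. Choose $\mathfrak q\supseteq\mathfrak p$ minimal in the support of $H(F')$, and put $h=\dim S_\mathfrak q$. Then $F'_\mathfrak q$ has nonzero homology of finite length.

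The new intersection theorem [Ro2] says that a finite free complex with nonzero homology of finite length, over a noetherian local ring of dimension $h$, has length at least $h$. Apply it to the minimal model of $F'_\mathfrak q$, which lies in degrees between $\operatorname{lo}F'_\mathfrak q$ and $s-a-1$. We obtain
$$\operatorname{lo}B_\mathfrak q\le\operatorname{lo}F'_\mathfrak q\le s-a-1-h.$$
By (F3), $\operatorname{depth}B_\mathfrak q\le-s+h$. The sum of these two inequalities contradicts (6).

Hence $F'=0$, so $\operatorname{lo}B=n_0$. The first assertion now gives $n_0=s-a$. ∎

The next lemma is the reason that half of the amplitude suffices.

**Lemma 4.2.** *Put $e=\lceil a/2\rceil$. Suppose that $\operatorname{lo}B=0$, $\operatorname{hi}B=a$, $\beta_0(B)=1$, and $\beta_n(B)=0$ for $1\le n\le e$. Then $B\cong R$.*

*Proof.* Let $\varphi:R\to B$ correspond to a generator of $H_0(B)$, and let $Y$ be its cone. Then $\beta_n(Y)=0$ for $n\le e$, so $\operatorname{lo}Y\ge e+1$.

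The composite
$$R\xrightarrow{\ \cong\ }\operatorname{RHom}(B,B)\xrightarrow{\operatorname{RHom}(\varphi,B)}\operatorname{RHom}(R,B)=B$$
sends the class of $1$ to the chosen generator, so it equals $\varphi$. Taking fibres gives $\operatorname{RHom}(Y,B)\cong Y[-1]$. If $Y\ne0$, then (F1) yields
$$e\le\operatorname{lo}(Y[-1])\le\operatorname{hi}\operatorname{RHom}(Y,B)\le a-e-1.$$
This contradicts $2e\ge a$. ∎

**Proposition 4.3.** *Put $t=\operatorname{lo}B$. The following are equivalent.*

1. *$B\cong R[t]$.*
2. *$\sum_{n=s-a}^s\beta_n(B)=1$.*
3. *$\beta_t(B)=1$, and $\beta_{t+n}(B)=0$ for $1\le n\le\max\{1,\lceil a/2\rceil\}$.*

*Proof.* Clearly 1 implies 2 and 3.

Assume 2. Lemma 4.1 gives $t=s-a$. Hence $\beta_t(B)=1$ and the next $a$ Betti numbers vanish. Now apply Lemma 4.2 to $B[-t]$.

Assume 3. The minimal free model of $A\otimes_RB$ shows that $H_t(B)\cong H_t(A\otimes_RB)\cong A$. Hence $\operatorname{lo}B_\mathfrak p=t$ for every $\mathfrak p$. The inequalities in Lemma 4.1 give $t=s-a$, and Lemma 4.2 applies again. ∎

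*Proof of Theorem B.* After completion we may assume that $R$ has a normalized dualizing module $D$. By duality, $B=C^\dagger$ is semidualizing. By (5) and (F1),
$$\beta_n(B)=\mu^n(C),\qquad\operatorname{hi}B=\delta,\qquad\operatorname{lo}B=t.$$
By (1), $C$ is dualizing exactly when $B$ has total Betti number one, that is, when $B\cong R[t]$. The three equivalences are therefore Proposition 4.3. Taking $C=R$, for which $\delta=d$, gives the Gorenstein criterion.

Now assume that $\dim H_a=d$ and $\sum_{n=d-a}^{d-\lfloor a/2\rfloor}\mu^n(R)=1$. Here $B=D$ and $s=d$. Choose $\mathfrak p\in\operatorname{Supp}H_a$ with $\dim A/\mathfrak p=d$.

The module $D_\mathfrak p[-d]$ is normalized, so $\operatorname{depth}D_\mathfrak p=-d$. By (F2), $\mathfrak p\in\operatorname{Ass}H_d(D)$. Also $\operatorname{depth}R_\mathfrak p=-a$ by (F2), so (6) gives $\operatorname{lo}D_\mathfrak p=d-a$. Lemma 4.1 gives $\operatorname{lo}D=d-a$, and Lemma 4.2 gives $D\cong R[d-a]$. So $R$ is Gorenstein. Conversely, the only nonzero Bass number of a Gorenstein $R$ is $\mu^{d-a}(R)=1$.

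The optimality statement follows from the next two examples. ∎

**Example 4.4.** Let $a\ge1$ and $b=\lfloor a/2\rfloor$. Let $R=k\ltimes(k[b]\oplus k[a])$, with zero differential. Then $d=\dim H_a=0$ and $D=\operatorname{Hom}_k(R,k)$.

Consider the map $R[-a]\to D$ given by a generator of $H_{-a}(D)$. Its cone has homology exactly in degrees $-b$ and $b-a+1\ge-b$. Hence
$$\mu^{-a}(R)=1,\qquad \mu^n(R)=0\ \ (-a<n<-b),\qquad\mu^{-b}(R)\ne0.$$
So $R$ is not Gorenstein. This shows that condition 3 and the shorter sum are optimal. It also shows that $\mu^{d-a}(R)=1$ alone does not suffice.

**Example 4.5.** Even when $d>0$, the sum in condition 2 must reach $d$. Let $a\geq1$, $A=k[[x]]$ and $R=A\ltimes k[a]$, so that $d=1$.

Since $\operatorname{Ext}^n_R(k,A)=0$ for $n\le0$, the triangle $k[a]\to R\to A\to$ gives $\mu^n(R)=\beta_{n+a}(k)$ for $n\le0$. The map from the Koszul DG-module on $x$ to $k$ has a cone with homology in degrees $\ge a+1$. So $\beta_1(k)\le1$ and $\beta_m(k)=0$ for $2\le m\le a$. Also $\beta_1(k)\ne0$, since $A\neq k$. Thus
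$$\mu^{-a}(R)=\mu^{1-a}(R)=1,\qquad\mu^n(R)=0\ \ (1-a<n\le0).$$
So $\sum_{n=d-a}^{d-1}\mu^n(R)=1$, but $R$ is not Gorenstein. For $a\ge2$ this also shows that the shorter sum requires the hypothesis $\dim H_a=d$.

## 5. Proof of Theorem C

Let $R$ be Gorenstein. Its normalized dualizing module is $R[d-a]$. Put
$$Z=\{\mathfrak p:\operatorname{depth}(H_i)_\mathfrak p<c(\mathfrak p)\text{ for some }i\}=\bigcup_{i,\ u<d}\operatorname{Supp}K^u(H_i).$$
By (2), $H(R)$ is Gorenstein if and only if $Z$ is empty.

**Proposition 5.1.** *Let $\mathfrak p$ be minimal in $Z$, and put $c=c(\mathfrak p)$. There are integers $i,j,u,v\ge0$ with $i+j<a$ and $u+v=c-a+i+j$ such that*
$$\operatorname{depth}(H_i)_\mathfrak p\le u,\qquad\operatorname{depth}(H_j)_\mathfrak p\le v.$$
*Moreover, $\operatorname{depth}(H_{a-i})_\mathfrak p\le c+1-u$ if $u\ge2$, and $\operatorname{depth}(H_{a-j})_\mathfrak p\le c+1-v$ if $v\ge2$.*

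*Proof.* Localize at $\mathfrak p$ and suppress it from the notation, keeping the integers $a$ and $c$. After reindexing, the spectral sequence (4) for $X=R$ reads
$$E^2_{u,i}=K^u(H_i)\Longrightarrow H_{u-i-c+a}.$$
The terms with $u>c$ vanish. Those with $u<c$ have finite length and are not all zero. Hence the edge maps
$$\psi_i:H_{a-i}\twoheadrightarrow E^\infty_{c,i}\hookrightarrow K^c(H_i)$$
have kernels and cokernels of finite length.

*Step 1: two isomorphisms.* In $\mathsf D(A)$ there is a triangle
$$K^c(H_i)[c]\to H_i^\dagger\to T\to,$$
where $H_u(T)=K^u(H_i)$ for $u<c$, and $H_u(T)=0$ otherwise. Apply $\mathrm R\Gamma_\mathfrak m$. It fixes $T$, whose homology has finite length. It sends $H_i^\dagger$ to the Matlis dual of $H_i$, concentrated in degree zero. Therefore
$$H^{c+1-u}_\mathfrak m(K^c(H_i))\cong H_u(T)\qquad(u\ge2).$$
The map $\psi_i$ is bijective on local cohomology in degrees $\ge2$. So
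$$H^{c+1-u}_\mathfrak m(H_{a-i})\cong K^u(H_i)\qquad(2\le u\le c-1). \tag{7}$$
If $c\ge2$, taking $u=c$ and $u=c+1$ shows that $H^1_\mathfrak m$ and $H^0_\mathfrak m$ vanish on $K^c(H_i)$. Hence
$$H^1_\mathfrak m(H_{a-i})\cong\operatorname{coker}\psi_i\qquad(c\ge2). \tag{8}$$

*Step 2: finding the pair.* Choose $(u,i)$ with $K^u(H_i)\ne0$ and $u$ minimal. Then $u<c$ and $H^u_\mathfrak m(H_i)\ne0$. All differentials leaving position $(u,i)$ vanish. There are two cases.

Suppose that $E^\infty_{u,i}\ne0$. By minimality of $u$, it is a submodule of $H_j$, where $j=u-i-c+a$. It has finite length, so $H^0_\mathfrak m(H_j)\ne0$. Put $v=0$. Then $j\geq0$, $i+j<a$ and $u+v=c-a+i+j$.

Otherwise, position $(u,i)$ receives a nonzero differential from some position $(u+r,i+r-1)$, with $r\ge2$ and $u+r\le c$. Put
$$j=a-(i+r-1),\qquad v=c+1-(u+r).$$
Again $j\ge0$, $i+j<a$ and $u+v=c-a+i+j$. If $u+r<c$, then (7) gives $H^v_\mathfrak m(H_j)\cong K^{u+r}(H_{a-j})\ne0$. If $u+r=c$, the nonzero differential shows that $\psi_{a-j}$ is not surjective. Then $v=1$, and (8) gives $H^v_\mathfrak m(H_j)\ne0$.

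In both cases $K^u(H_i)\ne0$ and $K^v(H_j)\ne0$, which gives the first two depth bounds. Since $u+v\le c-1$, the other two follow from (7). ∎

*Proof of Theorem C.* Suppose that 1 fails for some $R$. Then $Z\neq\emptyset$, and Proposition 5.1 gives integers as in condition 2. When $u\le1$, the inequality $u\le c+1-\tau_{a-i}(c)$ is automatic, because $\tau_{a-i}(c)\le c$. The same holds for $v$. So 2 fails.

Conversely, suppose that such integers $c,i,j,u,v$ exist. Let $Q=k[[x_1,\dots,x_c]]$, and let $\mathcal K$ be the Koszul resolution of $k$. Let $\Omega^m$ be the $m$-th syzygy of $k$. It has depth $m$ for $0\le m\le c$, vanishes for $m>c$, and is locally free on the punctured spectrum.

Let $X$ be the segment
$$\mathcal K_{c-v}\to\dots\to\mathcal K_u,$$
with $\mathcal K_u$ in homological degree $i$. Since $c-v-u=a-i-j>0$, its top term lies in degree $a-j>i$. By self-duality of $\mathcal K$, the complex $X'=\operatorname{Hom}_Q(X,Q)[a]$ is the segment $\mathcal K_{c-u}\to\dots\to\mathcal K_v$, with $\mathcal K_v$ in degree $j$. The only homology modules of these complexes that can be nonzero are
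$$H_i(X)=\Omega^u,\quad H_{a-j}(X)=\Omega^{c+1-v},\quad H_j(X')=\Omega^v,\quad H_{a-i}(X')=\Omega^{c+1-u}. \tag{9}$$

Form the trivial extensions
$$\Lambda=Q\ltimes X,\qquad R=\Lambda\ltimes\operatorname{Hom}_Q(\Lambda,Q)[a].$$
As a complex, $R=Q\oplus X\oplus X'\oplus Q[a]$. The last three summands form a nilpotent ideal. So $R$ is a local DG-ring of amplitude $a$, and $\operatorname{Spec}H_0(R)=\operatorname{Spec}Q$.

The evaluation pairing gives an isomorphism $R\cong\operatorname{Hom}_Q(R,Q)[a]$ of DG $R$-modules. Hence $\operatorname{RHom}_R(k,R)\cong\operatorname{RHom}_Q(k,Q)[a]$ is one-dimensional, and $R$ is Gorenstein by (1).

Depths can be computed over $Q$. At nonmaximal primes the homology is free over $Q_\mathfrak p$, so the required depth bounds hold. At the maximal ideal they hold by (9) and the four inequalities in condition 2. But $H_i(R)$ has the summand $\Omega^u$, of depth $u<c$. So $H(R)$ is not Gorenstein, and 1 fails. ∎

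**Corollary 5.2.** *Let $R$ be a Gorenstein local DG-ring. The following are equivalent.*

1. *$H(R)$ is Gorenstein.*
2. *$\operatorname{depth}(H_i)_\mathfrak p\ge c(\mathfrak p)/2$ for all $i$ and $\mathfrak p$.*
3. *$\operatorname{depth}H_i\ge d$ for all $i<a/2$.*
4. *For all $\mathfrak p$ and all $i,j\ge0$ with $i+j<a$,*
$$\operatorname{depth}(H_i)_\mathfrak p+\operatorname{depth}(H_j)_\mathfrak p>c(\mathfrak p)-a+i+j.$$

*For $a\ge1$, the bound in condition 2 cannot be lowered to $\lceil c/2\rceil-1$ in any single codimension $c\ge1$.*

*Proof.* A module of depth at least $d$ has depth at least $c(\mathfrak p)$ at $\mathfrak p$. So 1 implies 2 and 3. Each of 2 and 3 makes the sum in 4 at least $c(\mathfrak p)$, and so implies 4. Condition 4 implies 1 by Proposition 5.1.

For the last claim, apply Theorem C with $i=0$, $j=a-1$, $u=\lceil c/2\rceil-1$ and $v=\lfloor c/2\rfloor$. ∎

For Koszul homology, criteria of type 3 go back to Herzog's duality; see [MRS, §2]. The other criteria have the following consequence for ordinary rings.

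**Corollary 5.3.** *Let $Q$ be a Gorenstein local ring. Let $I$ be a proper ideal of height $g$ with $\ell$ generators, and let $H_i$ be the Koszul homology on these generators. Write $\ell(\mathfrak p)$ for the minimal number of generators of $I_\mathfrak p$. Each of the following conditions implies that all nonzero $H_i$ are Cohen–Macaulay.*

* *(i) $\operatorname{depth}(H_i)_\mathfrak p\ge(\operatorname{ht}\mathfrak p-g)/2$ for all $i$ and all $\mathfrak p\supseteq I$.*
* *(ii) For some integer $h\ge0$, and for all $i$ and all $\mathfrak p\supseteq I$,*
$$\operatorname{depth}H_i\ge\min\{\dim Q-g,\ \dim Q-\ell+i+h\},\qquad \ell(\mathfrak p)\le\max\{g,\ \operatorname{ht}\mathfrak p+2h-1\}.$$

Part (i) weakens the hypothesis of [MRS, Theorem B]. Part (ii) with $h=0$ recovers the sliding depth criterion of [HVV]. With $h=1$ it removes all the $(S_2)$ hypotheses from [MRS, Theorem C].

*Proof.* The Koszul complex $R$ satisfies $R\cong\operatorname{Hom}_Q(R,Q)[\ell]$, so it is Gorenstein. It has $a=\ell-g$ and $c(\mathfrak p)=\operatorname{ht}\mathfrak p-g$. So (i) follows from Corollary 5.2.

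Assume (ii). For $\mathfrak p\supseteq I$, let $R'$ be the Koszul complex on minimal generators of $I_\mathfrak p$, and let $H'_i$ be its homology. Then $H(R)_\mathfrak p$ is a direct sum of shifted copies of $H(R')$, and $H_i'$ is a summand of $(H_{i+\ell-\ell(\mathfrak p)})_\mathfrak p$. Localization lowers depth by at most $\dim Q/\mathfrak p$. Hence
$$\operatorname{depth}H_i'\ge\min\{c(\mathfrak p),\ \operatorname{ht}\mathfrak p-\ell(\mathfrak p)+i+h\}. \tag{10}$$

Suppose that $\mathfrak p$ is a minimal prime of $I$ of height greater than $g$. For $i=\ell(\mathfrak p)-\operatorname{ht}\mathfrak p$, the module $H'_i$ is nonzero of finite length, so (10) forces $h=0$. Then $\ell(\mathfrak p)<\operatorname{ht}\mathfrak p$, contradicting Krull's height theorem. Thus all minimal primes of $I$ have height $g$.

Suppose that $Z\neq\emptyset$, and let $\mathfrak p$ be minimal in $Z$. Then $R'$ has dimension $c(\mathfrak p)$ and amplitude $\ell(\mathfrak p)-g$. Apply Proposition 5.1 to $R'$ at its maximal ideal. It gives $\ell(\mathfrak p)>g$ and integers $i,j,u,v$ with $u,v<c(\mathfrak p)$. By (10),
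$$\operatorname{ht}\mathfrak p-\ell(\mathfrak p)+i+j=u+v\ge2\big(\operatorname{ht}\mathfrak p-\ell(\mathfrak p)+h\big)+i+j.$$
So $\ell(\mathfrak p)\ge\operatorname{ht}\mathfrak p+2h$, contradicting (ii). ∎
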